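# Chiral anomaly, disorder, and the sign of longitudinal magnetoresistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral magnetic effect (CME) makes the conductivity of a Dirac semimetal grow quadratically with a parallel magnetic field. The standard formula for this growth assumes that chirality relaxes slowly, and its existing extensions disagree even about the sign. I compute the complete $B^2$ term in the ladder conductivity of a weakly disordered Dirac fermion, for any mass, any range of disorder and any ratio $\tau_V/\tau_{\rm tr}$ of the chirality and momentum relaxation times. For a broad class of impurities this term obeys an optimal bound: at fixed chemical potential the magnetoresistance is negative whenever $\tau_V>\frac53\tau_{\rm tr}$, and the constant $\frac53$ cannot be lowered. For point-like impurities I also find the conductivity in closed form for any number of Landau levels, to all orders in chirality mixing.

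## 1 Introduction

Parallel electric and magnetic fields pump chirality through the anomaly, and the CME turns the resulting imbalance into an electric current; see [1] for a review. If the imbalance decays in a time $\tau_V$, the conductivity along the field acquires the term [1–4]

$$\sigma_{\rm CME}=e^2\left(\frac{eB}{2\pi^2}\right)^2\frac{\tau_V}{\chi},\tag{1}$$

where $\chi$ is the chiral susceptibility. This law underlies the interpretation of the negative magnetoresistance of ZrTe$_5$ [1,5]. (We use the standard normalization of the anomaly and of $\chi$. At zero temperature the prefactor printed in [1] is larger by $3/2$.)

Eq. (1) is the leading term at $\tau_V\gg\tau_{\rm tr}$. At this order it extends to massive fermions, with helicity in place of chirality [6]. Very recently, Bohra, Khari, Zhang and Zubkov [7] derived it for point-like impurities and any number of Landau levels. Their closed form holds at leading order in chirality mixing, beyond which they solve the ladder numerically.

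The analytic attempts to go beyond this order at weak field lead to conflicting conclusions. The semiclassical Boltzmann equation predicts a change of sign at strong intervalley scattering [8,9]. However, the treatment of [8] uses zero-field scattering amplitudes and equations of motion accurate only to first order in $B$. Second-order corrections have been included with a constant relaxation time [10,11], and Ref. [11] finds a negative magnetoresistance. The ladder with a field-independent self-energy gives a negative magnetoresistance at every mass [12]. Each of these calculations omits some terms of order $B^2$.

Here we keep all such terms, for disorder of arbitrary range. The result is stated in section 2 and derived in sections 3 and 4. It leads to the sharp criterion for negative magnetoresistance given in section 5. In section 6 we treat resolved Landau levels without expanding in chirality mixing.

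## 2 CME conductivity beyond slow chirality relaxation

### 2.1 Dirac fermions in a random field

Let us set $\hbar$ and the Dirac velocity to one, and consider

$$H=\boldsymbol\alpha\cdot\boldsymbol\Pi+\beta m,\qquad H^2=\boldsymbol\Pi^2+m^2-b\,\Sigma_z,\qquad b=eB,$$

where $\boldsymbol\Pi$ is the kinetic momentum and $\boldsymbol\alpha=\gamma_5\boldsymbol\Sigma$. The temperature is zero, and the chemical potential is $\mu=\sqrt{k_F^2+m^2}$.

The disorder is $U=V_0+\beta V_1$. The Gaussian fields $V_0$ and $V_1$ are independent, and their correlators $W_0$ and $W_1$ are smooth functions of $q^2$ that do not depend on $B$. At $m=0$ this model describes two Weyl nodes with intravalley scattering $W_0$ and intervalley scattering $W_1$.

For scattering by an angle $\theta$, put $u=\sin^2(\theta/2)=q^2/4k_F^2$ and

$$N(u)=\mu^2W_0+m^2W_1,\qquad F(u)=m^2W_0+\mu^2W_1 .$$

The probabilities of keeping and of flipping helicity are proportional to $(1-u)N$ and $uF$. We will need

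$$N_1=\int uN,\qquad F_1=\int uF,\qquad R=\int u\,[(1-u)N+uF],\qquad \xi=\frac{2\mu m}{\mu^2+m^2},$$

where $\int$ stands for $\int_0^1du$; we assume $F_1>0$. At $B=0$ the golden rule gives

$$\frac1{\tau_{\rm tr}}=\frac{2k_FR}{\pi\mu},\qquad \frac1{\tau_V}=\frac{2k_FF_1}{\pi\mu},\qquad \eta\equiv\frac{\tau_V}{\tau_{\rm tr}}=\frac R{F_1},\qquad\sigma_0=\frac{e^2k_F^2}{6\pi R}.$$

### 2.2 The complete $B^2$ law

We sum all non-crossing impurity diagrams, that is, the self-consistent Born self-energy and the ladder. We expand the sum in $B$ at fixed $\mu$, and keep in each coefficient the leading order in disorder, $1/W$. This is the regime of unresolved Landau levels. The result is

$$\frac{\sigma_{zz}}{\sigma_0}=1+C\,x^2+O(x^4),\qquad x=\frac{eB}{k_F^2},$$

$$\boxed{\,C=\frac{3}{4RF_1}\Big[R-\frac23F(1)\Big]^2+\frac{3}{20R}\,Y^TK^{-1}Y+\frac12-\frac{\mathcal B}{R}\,}\tag{2}$$

where

$$\mathcal B=\frac{55F(1)+44F'(1)+4F''(1)+16N'(1)}{120}.\tag{3}$$

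The vector $Y$ and the symmetric positive definite matrix $K$ are given by

$$\begin{aligned}
Y_1&=5R-2N_1-F_1-\tfrac43F(1),\\
Y_2&=\xi\left[N_1+F_1-\tfrac23N(1)-\tfrac23F(1)\right],\\
K_{11}&=\int u\,[3(1-u)^2N+(1-3u+3u^2)F],\\
K_{12}&=-\xi\int u(1-u)(1-2u)(N+F),\\
K_{22}&=\tfrac13\int u\,[(1-u)(5-4u)N+(1-3u+4u^2)F].
\end{aligned}\tag{4}$$

In this notation Eq. (1), with $\chi=\mu k_F/\pi^2$, reads $C=3\eta/4$. It is contained in the first term of Eq. (2), which describes the helicity imbalance. The subtraction of $\frac23F(1)$ appears because in a magnetic field the collisions of drifting carriers also produce helicity, and oppose the anomaly.

The second term describes quadrupole spin polarization of the Fermi surface. The last two terms come from the changes in the carrier density and in the momentum relaxation. Note that only $-\mathcal B/R$ can be negative, and that it depends on the disorder only at $q=2k_F$. A positive magnetoresistance therefore requires backscattering.

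## 3 Summing the ladder: kinetic equation in magnetic field

### 3.1 Removing the pinch singularity

In the derivations we set $k_F=1$, so that $x=b$. Disorder-averaged operators are matrix functions of $\boldsymbol\Pi$, and we represent them by their Weyl symbols $X(\mathbf k)$. The trace per unit volume and the average $\mathcal W[X]=\overline{UXU}$ are

$${\rm Tr}\,XX'=\int_k{\rm tr}\,X(\mathbf k)X'(\mathbf k),\qquad \mathcal W[X](\mathbf k)=\int_{k'}\big[W_0X(\mathbf k')+W_1\beta X(\mathbf k')\beta\big],$$

with $\int_k=\int d^3k/(2\pi)^3$ and $\mathbf q=\mathbf k-\mathbf k'$. Both formulae are exact in $b$; the second holds because $e^{i\mathbf q\cdot\mathbf r}$ simply shifts $\boldsymbol\Pi$. Constant matrices and $k_z$ multiply symbols pointwise, while a general product is given by the Moyal series in $b$.

The non-crossing diagrams are summed by

$$(G^{R,A})^{-1}=\mu-H-\mathcal W[G^{R,A}],\qquad \Lambda=\alpha_z+\mathcal W[G^R\Lambda G^A],\qquad \sigma_{zz}=\frac{e^2}{2\pi}{\rm Tr}\,\alpha_zG^R\Lambda G^A .$$

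We have omitted the terms $G^RG^R$ and $G^AG^A$, which are of order $W^0$.

Let us look for the vertex in the form $\Lambda=(G^R)^{-1}X+X^\dagger(G^A)^{-1}$, with a smooth symbol $X$. Then

$$G^R\Lambda G^A=XG^A+G^RX^\dagger .$$

The right-hand side contains only single Green's functions. At each order in $b$, these have finite limits as distributions when $W\to0$.

We write $X=-ig+X_0+O(W)$, where $g=O(1/W)$ is Hermitian and commutes with $H$. At order $W^0$ the ladder equation becomes

$$(\mu-H)X_0+X_0^\dagger(\mu-H)=\alpha_z-\pi\{\mathcal W[A],g\}+2\pi\mathcal W[gA]-i[\Delta,g].\tag{5}$$

Here $A=\delta(\mu-H)$, and $\Delta$ is the Hermitian part of the Born self-energy. Multiplying by $g'A$, with $g'$ any conserved operator, and taking the trace, we obtain the kinetic equation

$$j[g']=\mathcal Q[g',g]+\mathcal P[g',g],\qquad \sigma_{zz}=e^2j[g],\tag{6}$$

where

$$j[g]={\rm Tr}\,gA\alpha_z,\qquad \mathcal P[g',g]=i\,{\rm Tr}\,\Delta[g,g']A,$$

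$$\mathcal Q[g',g]={\rm Tr}\,g'A\big(\pi\{\mathcal W[A],g\}-2\pi\mathcal W[gA]\big).$$

The form $\mathcal P$ is antisymmetric. The form $\mathcal Q$ is symmetric and non-negative, since $\mathcal Q[g,g]=\pi\,\overline{{\rm Tr}\,A[g,U]A[U,g]}$.

Its value $\mathcal Q_0$ at $b=0$ is strictly positive on parity-odd $g$. Indeed, a zero mode commutes with all scattering amplitudes. It thus has constant eigenvalues on the Fermi sphere and is fixed by its value at one point, which limits its angular momentum to 0 or 1. The only odd candidate with constant eigenvalues is helicity, and it relaxes because $F_1>0$.

We still have to check that Eq. (6) suffices to solve Eq. (5). At $b=0$, the blocks of Eq. (5) that involve the valence band are solved by dividing by $\mu+E_k$. The conduction block is divisible by $\mu-E_k$ precisely when it vanishes on the Fermi sphere, which is the content of Eq. (6). Each higher order in $b$ or $W$ gives the same equation with additional known smooth terms. The obstruction is always an odd, axially symmetric $2\times2$ matrix on the sphere. Since $\mathcal Q_0>0$, it is removed by the next coefficient of $g$.

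Enough conserved operators exist for this purpose. The spin operators [13]

$$h=\boldsymbol\Sigma\cdot\boldsymbol\Pi,\qquad Z=m\beta\Sigma_z+k_z\gamma_5$$

commute with $H$ at any $b$. On the Fermi sphere they reduce to $\mathbf k\cdot\mathbf S$ and $mS_z+(\mu-m)k_zh$, where $\mathbf S$ denotes the Pauli matrices of the rest-frame spin. Hence $1$, $h$, $Z$ and $i[h,Z]$, multiplied by functions of $k_z$, reproduce every smooth axially symmetric matrix. At $m=0$ one replaces $Z$ by $(HZ-k_zh)/m$, which is polynomial in $m$.

### 3.2 Expansion in the field

At $b=0$ the solution is the drift $g=\lambda k_z$ with $\lambda=\pi/2R$. Let us write $g=\lambda k_z+\delta g$ and define the residual source

$$r[g']=j[g']-\lambda\mathcal Q[g',k_z]=O(b).$$

The form $\mathcal P$ vanishes if one of its arguments is $k_z$. It also vanishes at $b=0$, where $\Delta$ is proportional to unity within the band. Therefore $\delta g=\mathcal Q_0^{-1}r+O(b^2)$.

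Setting $g'=g$ in Eq. (6) shows that $j[g]=2j[g]-\mathcal Q[g,g]$, as in Kohler's variational principle [14]. We thus get

$$\frac{\sigma_{zz}}{e^2}=2\lambda\, j[k_z]-\lambda^2\mathcal Q[k_z,k_z]+r\,\mathcal Q_0^{-1}r+O(b^3).\tag{7}$$

The remainder is in fact $O(b^4)$, because $\sigma_{zz}$ is even in $b$.

## 4 Weak magnetic field: the four modes

### 4.1 The spectral function

According to Schwinger's proper-time formula [15], the symbols of $e^{-\ell H^2}$ and $\boldsymbol\alpha_\perp\cdot\boldsymbol\Pi\,e^{-\ell H^2}$ are

$$(1+\vartheta\Sigma_z)\,\mathcal E\qquad{\rm and}\qquad \boldsymbol\alpha_\perp\cdot\mathbf k_\perp(1-\vartheta^2)\,\mathcal E,$$

where $\vartheta=\tanh\ell b$ and $\mathcal E=\exp[-\ell(k_z^2+m^2)-k_\perp^2\vartheta/b]$. We expand in $b$ and replace $\ell$ by $-\partial/\partial k^2$. Since $A=(\mu+H)\,\delta(H^2-\mu^2)$, we find through order $b^2$

$$A=(\mu+\beta m+\alpha_zk_z)(D-b\Sigma_z\delta')+\boldsymbol\alpha_\perp\cdot\mathbf k_\perp(D-b^2\delta''),\qquad D=\delta-\tfrac13b^2k_\perp^2\delta''',\tag{8}$$

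with $\delta=\delta(k^2-1)$.

The double integrals are best written in the variables

$$s=k^2,\qquad s'=k'^2,\qquad t=q^2,\qquad d=s-s',\qquad y=\mathbf k\cdot\mathbf k'=\tfrac12(s+s'-t).$$

If $\langle\dots\rangle$ is the average over common rotations of $\mathbf k$ and $\mathbf k'$, then

$$\int_k\int_{k'}\delta^{(i)}(s-1)\,\delta^{(j)}(s'-1)\,\Phi=\frac{(-\partial_s)^i(-\partial_{s'})^j\,\mathcal S[\Phi]}{64\pi^4}\bigg|_{s=s'=1},\qquad\mathcal S[\Phi]=\int_{t_-}^{t_+}dt\,\langle\Phi\rangle,$$

where $t_\pm=(\sqrt s\pm\sqrt{s'})^2$.

The average $\mathcal W$ weights the Dirac matrices that commute with $\beta$ by $W_0+W_1$, and the others by $W_0-W_1$. The traces thus contain the combinations

$$a(t)=(\mu^2+m^2)(W_0+W_1)=N+F,\qquad c(t)=W_0-W_1=N-F .$$

### 4.2 The drift mode: the role of backscattering

Eq. (8) gives the carrier density

$$j[k_z]=4\int_kk_z^2D=\frac1{3\pi^2}\Big(1+\frac{b^2}4\Big).\tag{9}$$

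After symmetrization in $\mathbf k\leftrightarrow\mathbf k'$, it also gives

$$\begin{aligned}16\pi^3\mathcal Q[k_z,k_z]={}&\mathcal S[q_z^2(a+cy)]+b^2\Big\{\tfrac23\partial_s^3\mathcal S[q_z^2k_\perp^2(a+cy)]\\&+\partial_s\partial_{s'}\mathcal S[q_z^2(a+ck_zk_z')]-2\partial_s^2\mathcal S[c\,q_z^2\,\mathbf k_\perp\!\cdot\mathbf k_\perp']\Big\}.\end{aligned}\tag{10}$$

The required averages are $\langle q_z^2\rangle=t/3$ and

$$\begin{aligned}30\langle q_z^2k_\perp^2\rangle&=8ts-(d+t)^2,\\30\langle q_z^2k_zk_z'\rangle&=2ty+d^2-t^2,\\30\langle q_z^2\,\mathbf k_\perp\!\cdot\mathbf k_\perp'\rangle&=8ty-d^2+t^2 .\end{aligned}$$

The first term of Eq. (10) equals $32R/3$. In the other three we may replace $t_-$ by zero, since this changes the integrals by $O(d^4)$. When all derivatives act on the integrands, these three terms give $-\frac1{15}$, $-\frac1{15}$ and $\frac2{15}$ times $\int_0^4 c\,dt$, and cancel.

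Only the upper limit is left. There $t_+=4$, the first three $s$-derivatives of $t_+$ are $2$, $-\frac12$ and $\frac34$, and $\partial_s\partial_{s'}t_+=\frac12$. For an averaged integrand $\Phi(t,s,s')$ the boundary terms are therefore

$$\begin{aligned}\partial_s^3&:\quad 6\Phi_{ss}+12\Phi_{st}+8\Phi_{tt}-\tfrac32\Phi_s-3\Phi_t+\tfrac34\Phi,\\ \partial_s\partial_{s'}&:\quad 2\Phi_s+2\Phi_{s'}+4\Phi_t+\tfrac12\Phi,\\ \partial_s^2&:\quad 4\Phi_s+4\Phi_t-\tfrac12\Phi .\end{aligned}$$

With $t=4u$, the three terms in braces become $\frac1{45}$ times

$$\begin{gathered}12N+28F-8N'+128F'+16F'',\\ 12N+168F+24N'+96F',\\ -24N+24F+48N'-48F',\end{gathered}$$

all at $u=1$. These three lines add up to $480\,\mathcal B$, so that

$$\mathcal Q[k_z,k_z]=\frac2{3\pi^3}\,(R+b^2\mathcal B).\tag{11}$$

### 4.3 The spin modes: anomaly and quadrupoles

At first order in $b$, the source $r$ is bilinear in $\mathbf E$ and $\mathbf B$, and no other direction is available. For parallel fields it thus has odd parity and total angular momentum 0 or 2. On the Fermi sphere this requires spin 1 and orbital momentum 1 or 3. There are exactly three such modes:

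$$g_0=h,\qquad g_1=P_2(k_z)\,h,\qquad g_2=k_z(Z-\mu k_zh)/m ,$$

where $P_2$ is the Legendre polynomial. The first is a pseudoscalar and the other two are quadrupoles, so $\mathcal Q_0$ does not mix $g_0$ with $g_1$ or $g_2$.

Using $hA=\gamma_5(\mu-\beta m)A$ and Eq. (8), we get to first order in $b$

$$\begin{aligned}hA&=[\gamma_5+(\mu+\beta m)\,\boldsymbol\Sigma\cdot\mathbf k]\,\delta-b\,[\alpha_z+k_z(\mu+\beta m)]\,\delta',\\
g_2A&=k_z[(m+\mu\beta)\,\boldsymbol\Sigma\cdot\mathbf n+i\beta\gamma_5\boldsymbol\Sigma\cdot(\hat{\mathbf z}\times\mathbf k)]\,\delta-b\,k_zn_z(m+\mu\beta)\,\delta',\end{aligned}\tag{12}$$

with $\mathbf n=\hat{\mathbf z}-k_z\mathbf k$. Both expressions are regular at $m=0$. They give $j[g_0]=j[g_1]=b/2\pi^2$, which is the anomaly, and $j[g_2]=0$.

The collisional part of the source involves the traces of Eq. (12) with the disorder-weighted $A(\mathbf k')$. These equal $-4b(\delta'\delta+\delta\delta')$ times $ak_z+ck_z'$ and $\xi ak_zn_z$, respectively. After averaging over rotations,

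$$\mathcal Q[g_i,k_z]=\frac b{8\pi^3}\,\frac d{ds}\int_0^{4s}\Phi_i\,dt\,\Big|_{s=1},$$

$$\Phi_0=\frac t6(a-c),\qquad\Phi_1=\frac t{20}[3sa+(s-t)c]-\frac{\Phi_0}2,\qquad\Phi_2=\xi at\Big(\frac16-\frac s{10}\Big).$$

Differentiating, we obtain

$$r[g_0]=\frac b{2\pi^2}\,\frac{R-\frac23F(1)}R,\qquad r[g_i]=\frac b{2\pi^2}\,\frac{Y_i}{5R}\quad(i=1,2).\tag{13}$$

It remains to find $\mathcal Q_0$. The zero-field parts of Eq. (12) give $\mathcal Q_0[g_i,g_j]=(8\pi^3)^{-1}\int_0^4\Phi_{ij}\,dt$, where

$$\Phi_{00}=(a-c)(1-y),\qquad\Phi_{11}=\tfrac15[a+cy-(c+ay)P_2(y)],$$

$$\Phi_{12}=-\tfrac15\,\xi a\,y(1-y^2),\qquad\Phi_{22}=\tfrac2{15}[a+cy-ay^3-cP_2(y)].$$

Here we used $\langle k_zk_z'\rangle=y/3$, $\langle k_z^3k_z'\rangle=y/5$ and $\langle k_z^2k_z'^2\rangle=(1+2y^2)/15$. With $y=1-2u$ this yields

$$\mathcal Q_0[g_0,g_0]=\frac{2F_1}{\pi^3},\qquad\mathcal Q_0[g_i,g_j]=\frac{2K_{ij}}{5\pi^3}\quad(i,j=1,2).\tag{14}$$

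In particular, $K$ is positive definite. Substituting Eqs. (9), (11), (13) and (14) into Eq. (7), we arrive at Eq. (2).

## 5 The sign of magnetoresistance

### 5.1 An optimal bound

Let us assume that

$$N'(1)\le0,\qquad F'\le0,\quad F''\ge0,\quad F'''\le0\quad{\rm on}\ [0,1].\tag{15}$$

These conditions hold for point-like, Gaussian and screened Coulomb impurities, and for any mixture of them. For such disorder, any mass and any $\eta\ge4/3$,

$$\boxed{\,C\ \ge\ \frac{(3\eta-1)(3\eta-5)}{12\,\eta}\,}\tag{16}$$

so **the magnetoresistance is negative whenever $\tau_V>\frac53\tau_{\rm tr}$**.

To prove this, note that Taylor's theorem and Eq. (15) give $F(u)\ge F(1)+\frac12F''(1)(1-u)^2$. Hence $F_1\ge\frac12F(1)+\frac1{24}F''(1)$, and

$$F(1)\le2F_1,\qquad\mathcal B\le\frac{55F(1)+4F''(1)}{120}\le\frac{11}{12}F_1 .$$

Dropping the non-negative quadrupole term in Eq. (2), we get

$$C\ge\frac3{4\eta}\Big(\eta-\frac43\Big)^2+\frac12-\frac{11}{12\eta},$$

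which is Eq. (16).

The bound cannot be improved at any $\eta\ge4/3$. Take $m=0$ and, up to a common factor,

$$F=1,\qquad N(u)=\frac{9\eta-7}4+\frac{3\eta-1}{24}\,L^2e^{-Lu}.$$

This is a mixture of point-like and Gaussian impurities. As $L\to\infty$ we have $R/F_1\to\eta$, $N'(1)\to0$ and $Y\to0$, while $K$ stays positive definite. All the inequalities above then become equalities. In particular, a positive magnetoresistance occurs for $\eta$ arbitrarily close to $5/3$.

For purely potential disorder, $W_1=0$, the criterion becomes a condition on the spectrum alone. A non-increasing $N$ obeys $\int u^2N\le\frac23N_1$, which implies $\eta\ge(\mu^2+2m^2)/3m^2$. Within the class (15), the magnetoresistance is thus negative for all $\mu>\sqrt3\,m$, whatever the range of the potential.

If the density rather than $\mu$ is held fixed, Eq. (9) shifts $\ln k_F^2$ by $-x^2/6$. The coefficient becomes $C_n=C-\frac16\,d\ln\sigma_0/d\ln k_F^2$. Now

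$$\sigma_0\propto \frac{k_F^6}{\int_0^{4k_F^2}t\,w\,dt},\qquad w=(\mu^2+m^2)(W_0+W_1)+(k_F^2-t/2)(W_0-W_1),$$

and $\partial w/\partial k_F^2=2W_0\ge0$. It follows that $C_n\ge C-\frac12+F(1)/6R$. The same Taylor estimate gives $\mathcal B-\frac16F(1)\le\frac45F_1$, so that $\eta\,C_n\ge\frac34(\eta-\frac43)^2-\frac45$. At fixed density $\eta\ge12/5$ is therefore sufficient; we do not claim that this constant is optimal.

### 5.2 Short-range and long-range impurities

For point-like impurities $N$ and $F$ are constant. With $f=F/N$, Eq. (2) reduces to

$$C=\frac{(1+f)\,(5-13f+3\xi^2f)}{20f\,(1+2f)}.\tag{17}$$

At $m=0$ this is the model of Knoll, Timm and Meng [8], who found the reversal of sign. Eq. (17) confirms that the reversal exists, but places it at the intervalley-to-intravalley amplitude ratio $\sqrt{5/13}\simeq0.62$ instead of their $0.8825$. At equal amplitudes it gives $C=-4/15$ instead of $-1/20$.

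For potential disorder $f=m^2/\mu^2$, and the sign of $C$ is that of $5-3f-9f^2-13f^3$. The magnetoresistance becomes positive above $m/\mu\simeq0.69$, in contrast to the conclusion reached for the same model in [12].

The nonrelativistic limit $f=\xi=1$ provides a check. There the two spin species decouple and have $k^2=1\pm b$. Each contributes in proportion to $n/(dn/dk^2)$, with the smooth density $n\propto k^3-b^2/8k$. This gives $C=-1/6$, in agreement with Eq. (17).

In the opposite limit of a smooth potential, the integrals in Eq. (4) are dominated by $u\to0$ and the backscattering terms disappear. The shape of the potential then drops out:

$$C=\frac3{4f}+\frac12+\frac3{20}\,\frac{45+87f-13f^2+f^3}{15-4f+f^2},\qquad f=\frac{m^2}{\mu^2}.\tag{18}$$

Only the first term is contained in Eq. (1). At $m=\mu/2$ it equals $3$, whereas the complete coefficient is $4.20$.

## 6 Resolved Landau levels: all orders in chirality mixing

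Let us now take the limit of weak disorder at fixed $b$, with $\mu$ away from the Landau level thresholds. Eq. (6) then applies at the discrete Fermi points $k_z=\pm k_n$, where $k_n=\sqrt{1-2nx}$. For point-like impurities its solution gives

$$\boxed{\,\sigma_{zz}=\frac{2e^2k_F^2}{\pi(N+F)}\;\frac{I+\dfrac{\kappa}{1-\kappa}\,p^2(1-I)}{1-\kappa I+\kappa p^2(1-I)}\,}\tag{19}$$

where

$$\kappa=\frac{N-F}{N+F},\qquad\frac1p=1+2\sum_{n\ge1}\frac1{k_n},\qquad I=\frac p{1+p}+2p\sum_{n\ge1}\frac{k_n}{D_n},$$

and $D_n=1-p^2[k_n^2+\xi^2(1-k_n^2)]$. The sums run over the occupied levels, and $p$ is the share of the lowest level in the density of states $\nu$.

To derive Eq. (19), we start from the local spectral function

$$\int_kA=\frac{\nu}{4\mu}\,(\mu+\beta m)(1+p\Sigma_z).$$

The self-energy $\Delta$ has the same two matrix structures, but its $\Sigma_z$ part is proportional to the principal value of $\int dk_z/(1-k_z^2)$, which vanishes. The rest renormalizes $\mu$ and $m$, so $\mathcal P=0$.

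On a level $n\ge1$, the operator $\boldsymbol\alpha_\perp\cdot\boldsymbol\Pi$ obeys the same algebra with $\beta$, $\gamma_5$ and $\Sigma_z$ as does $\alpha_x\sqrt{2nb}$. The projections on the doublet at a Fermi point can thus be read off the zero-field parts of Eqs. (8) and (12):

$$\alpha_z\to\frac{k_z}\mu,\qquad\gamma_5\to\frac h\mu,\qquad(\mu+\beta m)(1+p\Sigma_z)\to\frac{\mu^2+m^2}\mu\,\Gamma,$$

$$\Gamma=1+p\Big(k_zh+\xi\sqrt{1-k_z^2}\;h_\perp\Big).$$

Here $h$ and $h_\perp$ are anticommuting Pauli matrices. The lowest level has a single state at each Fermi point, with $h=k_z=\pm1$.

The local matrix $\int_kgA$ is parity-odd and commutes with $\Sigma_z$. Of the four such Dirac matrices, only $\alpha_z$ and $\gamma_5$ overlap with $1$, $h$ or $h_\perp$. With $g=2\mu\hat g/[\pi\nu(N+F)]$, Eq. (6) becomes

$$\tfrac12\{\Gamma,\hat g\}=(1+\kappa J)\,k_z+\kappa J_5\,h,\qquad\sigma_{zz}=\frac{2e^2J}{\pi(N+F)}.\tag{20}$$

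The numbers $J$ and $J_5$ are the averages of $k_z\hat g$ and $h\hat g$ over the states at the Fermi level. The lowest level enters these averages with weight $p$, and the level $n$ with weight $2p/k_n$.

Multiplying Eq. (20) by $h$ and averaging, we get the helicity balance

$$(1-\kappa)(J_5+pJ)=p .$$

Solving Eq. (20) on the lowest level gives $k_z\hat g=(1+\kappa J+\kappa J_5)/(1+p)$. On a doublet it gives $\frac12{\rm tr}\,\hat g=k_z(1+\kappa J-p\kappa J_5)/D_n$. Averaging these values, we find

$$J=(1+\kappa J)\,I+\kappa J_5\,p\,(1-I).$$

Eliminating $J_5$ between the last two displayed equations yields Eq. (19).

The pole of Eq. (19) at $\kappa\to1$ is the CME term, which is the order computed in closed form in [7]. In the quantum limit $p=1$ and $I=\frac12$, so $\sigma_{zz}=e^2k_F^2/2\pi F$. For potential disorder this has the dependence on the backscattering amplitude found in [16].

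Eq. (19) also allows an independent check of section 4. The limits $W\to0$ and $b\to0$ do not commute, since at weak field the broadening removes the oscillating parts of the sums. Keeping only their smooth Euler–Maclaurin parts, we find

$$p\simeq\frac x2,\qquad I\simeq\frac13-\frac{4x^2}{45}+\frac{\xi^2x^2}{30}.$$

With these values Eq. (19) reproduces Eq. (17) for all $f$ and $\xi$.

## 7 Outlook

The anomaly fixes the rate at which chirality is pumped, but it determines the sign of the magnetoresistance only if chirality lives long enough. Eq. (16) shows that no large hierarchy is needed: a ratio of relaxation times above $5/3$ suffices. When the impurity form factor is known, Eq. (2) predicts the $B^2$ coefficient with no adjustable relaxation time.

These results hold for an isotropic, minimally coupled Dirac fermion with elastic scattering, within the non-crossing approximation. Crossed diagrams, including weak antilocalization, add a separate contribution. For short-range disorder with $\eta\sim1$ it can exceed the term computed here, and it has to be separated in a comparison with data. We have also left out interactions and the additional spin splitting that is important in ZrTe$_5$ [7]. It would be interesting to find how this splitting changes the bound (16).
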